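\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NT}{\widetilde{N}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\capa}{\operatorname{Cap}}
\newcommand{\e}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Lifshitz tail for a perturbed lattice]
{The leading term of the Lifshitz tail for a randomly perturbed lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The integrated density of states for a randomly perturbed lattice is studied near the bottom of the spectrum. The leading term of its logarithm is determined for every dimension and every power decay of the single site potential for which only the order was known. At the critical decay, a variational formula conjectured by Fukushima and Ueki is proved, and the quantum effect is shown to be always present. For faster decay in two or more dimensions, the coefficient is the product of an optimal quantization constant, a sharp Gagliardo--Nirenberg constant and a power of a capacity. It has a closed form for Gaussian displacements in the plane. Compactly supported potentials and the moments of the associated Wiener integrals are also treated.
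\end{abstract}

\maketitle

\section{Introduction}

We study the random Schr\"odinger operator
\begin{equation}\label{operator}
 H_\xi=-h\Delta+V_\xi,\qquad V_\xi=\sum_{q\in\Z^d}u(\,\cdot-q-\xi_q),
\end{equation}
on $\R^d\setminus\bigcup_q(q+\xi_q+K)$ with the Dirichlet boundary condition. Here $h>0$, and $K\subset\R^d$ is compact and possibly empty. The standing assumptions are those of Fukushima and Ueki \cite{FU10}: (i) the $\xi_q$ are independent, with density proportional to $\exp(-|x|^\theta)$ for some $\theta>0$; (ii) $u\ge0$ is in the Kato class, and for some $\alpha>d$ and $C_0>0$,
\begin{equation}\label{decay}
 u(x)=C_0|x|^{-\alpha}(1+o(1))\qquad(|x|\to\infty).
\end{equation}

Let $\Lambda_R=(-R/2,R/2)^d$. The integrated density of states $N(\lambda)$ is the almost sure limit, as $R\to\infty$, of $R^{-d}$ times the number of eigenvalues in $[0,\lambda]$ of the Dirichlet restriction of $H_\xi$ to $\Lambda_R$ (see \cite{CL90,FU10}). The leading term of $\log N(\lambda)$ as $\lambda\downarrow0$ was found in \cite{FU10} in two cases: when $\alpha<d+2$ and $u$ is locally bounded away from zero, and when $d=1$ and $\alpha>3$. For $\alpha=d+2$, and for $\alpha>d+2$ with $d\ge2$, that paper gives the order of magnitude. We determine the leading term in all the remaining cases.

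Put $\cS=\{\psi\in H^1(\R^d):\|\psi\|_2=1\}$, all functions being real. For a probability measure $\nu$ on $\R^d$, define
\[
 U_\nu(z)=\int\frac{C_0\,\nu(dx)}{|x-z|^\alpha}\in(0,\infty],\qquad
 \Phi(\nu)=\int_{\R^d}\inf_{z\in\R^d}\big(U_\nu(z)+|z-q|^\theta\big)\,dq .
\]
When $\nu=\psi^2dx$ we write $U_\psi$ and $\Phi(\psi)$. The unit mass at the origin is denoted by $\delta_0$.

\begin{thm}\label{slow}
Let $d\ge1$, $d<\alpha\le d+2$ and $\kappa=(d+\theta)/(\alpha-d)$. Then
\[
 \lim_{\lambda\downarrow0}\lambda^\kappa\log N(\lambda)
 =-\frac{\kappa^\kappa}{(\kappa+1)^{\kappa+1}}\,\chi^{\kappa+1},
\]
where
\begin{equation}\label{chi-slow}
 \chi=\begin{cases}
 \Phi(\delta_0)&(\alpha<d+2),\\[2pt]
 \displaystyle\inf_{\psi\in\cS}\{h\|\nabla\psi\|_2^2+\Phi(\psi)\}&(\alpha=d+2).
 \end{cases}
\end{equation}
\end{thm}

For $\alpha=d+2$, this proves the conjecture made in \cite[Section 4]{FU10}, together with the matching lower bound. For $\alpha<d+2$, the formula is that of \cite[Theorem 1.1]{FU10}, and the only new point is that no positivity of $u$ is required.

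Two more constants are needed for $\alpha>d+2$. Given $0\le\beta<1$, set $\gamma=\theta/(d(1-\beta))$ and
\begin{equation}\label{Q}
 Q_{d,\theta,\beta}=\inf\Big\{\Big(\sum_i|A_i|^\beta\Big)^{\gamma}\sum_i\int_{A_i}|x-\zeta_i|^\theta dx\Big\}.
\end{equation}
The infimum runs over all finite partitions $\{A_i\}$ of the unit cube into Jordan measurable sets of positive volume, and all points $\zeta_i\in\R^d$. For $\beta=0$ this is Zador's quantization constant \cite{GL}. The problem with $\beta>0$ was studied by Bouchitt\'e, Jimenez and Mahadevan \cite{BJM}. Given $\gamma>0$, set
\begin{equation}\label{J}
 J_{d,\gamma}=\frac{(d/2+\gamma)^{d/2+\gamma}}{(d/2)^{d/2}\gamma^\gamma}
 \inf_{\psi\in\cS}\|\nabla\psi\|_2^d\Big(\int|\psi|^{2\gamma/(1+\gamma)}dx\Big)^{1+\gamma}.
\end{equation}
This infimum is positive, being the sharp constant in a Gagliardo--Nirenberg inequality.

\begin{thm}\label{fast}
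Let $\alpha>d+2$. If $d=2$ and $\mathcal H$ is a regular hexagon of unit area centered at the origin, then
\begin{equation}\label{fast-2}
 \lim_{\lambda\downarrow0}\lambda^{1+\theta/2}\Big(\log\frac1\lambda\Big)^{\theta/2}\log N(\lambda)
 =-J_{2,\theta/2}\,h\Big(4\pi h\,\frac{\alpha-2}{\alpha-4}\Big)^{\theta/2}\int_{\mathcal H}|x|^\theta dx .
\end{equation}
If $d\ge3$, then
\begin{equation}\label{fast-3}
 \lim_{\lambda\downarrow0}\lambda^{d/2+\gamma}\log N(\lambda)
 =-J_{d,\gamma}\,Q_{d,\theta,\beta}\,h^{d/2}a^\gamma,
\end{equation}
where $\beta=(d-2)/(\alpha-2)$, $\gamma=\theta/(d(1-\beta))$ and
\begin{equation}\label{a}
 a=h(d-2)|S^{d-1}|\,\frac{\Gamma(1-\beta)}{\Gamma(1+\beta)}
 \Big(\frac{C_0}{h(\alpha-2)^2}\Big)^\beta .
\end{equation}
\end{thm}

The same proof applies to the compactly supported traps of Fukushima \cite{F09}. For $d\ge3$, we normalize the Newtonian capacity so that the unit ball has capacity $(d-2)|S^{d-1}|$. We write q.e.\ for quasi everywhere.

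\begin{thm}\label{cpt}
In place of \eqref{decay}, assume that $u$ has compact support, and that $\int u\,dx>0$ or $K$ is not polar. If $d=2$, then \eqref{fast-2} holds with $(\alpha-2)/(\alpha-4)$ replaced by $1$. If $d\ge3$ and
\begin{equation}\label{reg}
 \text{every $f\in H^1(\R^d)$ with $uf=0$ a.e.\ vanishes q.e.\ on $\supp u$,}
\end{equation}
then \eqref{fast-3} holds with $\beta=0$, $\gamma=\theta/d$ and $a=h\capa(K\cup\supp u)$.
\end{thm}

Condition \eqref{reg} holds for instance if $u=0$, or if $\{u>0\}$ is a bounded Lipschitz domain.

For Gaussian displacements in the plane, \eqref{J} is the constant of Nash's inequality. Then \eqref{fast-2} becomes
\begin{equation}\label{gauss}
 \log N(\lambda)\sim-\frac{10\pi^2j^2}{9\sqrt3}\,\frac{\alpha-2}{\alpha-4}\,
 \frac{h^2}{\lambda^2\log(1/\lambda)}\qquad(d=\theta=2),
\end{equation}
where $j=3.83\ldots$ is the first positive zero of the Bessel function of order one. We do not evaluate $Q_{d,\theta,\beta}$ for $d\ge3$. Already for $\beta=0$, this is the open problem behind Gersho's conjecture (see \cite{BCR}). The elementary bounds recalled in Section \ref{appendix} are close, however: $0.2309\le Q_{3,2,\beta}\le0.2357$ for all $\beta$.

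Theorem \ref{fast} has the following interpretation. As observed in \cite{F09,FU10}, it is too expensive to empty a region of size $\lambda^{-1/2}$. The points instead gather into small clusters, which act on a low energy state like a potential $W$ equal to their capacity per unit volume. For $d\ge3$, a cluster of $n$ points has capacity about $an^\beta$. Hence the cheapest way of producing $W$ costs $Q_{d,\theta,\beta}a^\gamma\int W^{-\gamma}dx$. Minimizing this cost for a prescribed principal eigenvalue of $-h\Delta+W$ is dual to \eqref{J}; this duality is known from \cite{DFLP,BBV}.

For Poisson distributed points, the leading terms are due to Donsker and Varadhan \cite{DV}, Nakao \cite{Nak}, Pastur \cite{Pas} and, in the critical case, \^Okura \cite{Oku}. For the perturbed lattice, the closest work besides \cite{FU10} is \cite{F09} and \cite{FU11}. Using the method of enlargement of obstacles, these papers reduce the annealed survival probability up to time $t$ to a minimum over configurations. That minimum still depends on $t$, and its convergence after normalization is not established there. Our main task is to find the limit of a minimum of this kind.

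Several ingredients come from earlier work. The scales, and the use of clusters in the lower estimate, are from \cite{F09,FU10}. So is the comparison of $n$ scattered points with $n$ coinciding ones \cite[Subsection 3.2]{FU10}. We localize as G\"artner and K\"onig do in \cite{GK}. The replacement of small obstacles by a potential goes back to Rauch and Taylor \cite{RT} and Cioranescu and Murat \cite{CM}. Trading the kinetic energy near an obstacle for a bounded potential is the idea of Dyson's lemma for the Bose gas \cite{Dys,LY}. To obtain sharp constants for arbitrary configurations, we average this trade over the points of a cluster. The averaged inequality uses up only a negligible part of the macroscopic kinetic energy.

In Section \ref{sec-reduction} the theorems are reduced to two deterministic propositions. These are proved in Section \ref{sec-slow} for Theorem \ref{slow}, and in Section \ref{sec-fast} for Theorems \ref{fast} and \ref{cpt}. Section \ref{sec-critical} returns to the critical case, and Section \ref{sec-FK} deals with Wiener integrals. Section \ref{appendix} contains two computations.

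\section{Reduction to deterministic estimates}\label{sec-reduction}

We call the setting of Theorem \ref{slow} the \emph{slow case}, and that of Theorems \ref{fast} and \ref{cpt} the \emph{fast case}. In the fast case with $d=2$, put $\beta=0$, $\gamma=\theta/2$, and
\[
 a=2\pi h\,\frac{\alpha-2}{\alpha-4}\quad\text{(Theorem \ref{fast})},\qquad
 a=2\pi h\quad\text{(Theorem \ref{cpt})}.
\]
Throughout the fast case, we write $Q=Q_{d,\theta,\beta}$ and $\kappa=d/2+\gamma$, and we define
\begin{equation}\label{chi-fast}
 \chi=\inf_{\psi\in\cS}\Big\{h\|\nabla\psi\|_2^2+\int g(a\psi^2)\,dx\Big\},\qquad
 g(s)=\inf_{w>0}(sw+Qw^{-\gamma}).
\end{equation}
Explicitly, $g(s)=\big((1+\gamma)^{1+\gamma}\gamma^{-\gamma}Qs^\gamma\big)^{1/(1+\gamma)}$. In both cases $0<\chi<\infty$; see Section \ref{sec-slow} and Subsection \ref{constants}.

For large $R$, we introduce a length $\ell$, a time $t$ and a speed $v=R^d\ell^\theta$ by
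\[
 \begin{array}{lll}
 \ell=R,&t=R^{\alpha+\theta}&\text{(slow case)},\\[2pt]
 \ell=R/\sqrt{\log R},&t=R^2v&\text{(fast case, $d=2$)},\\[2pt]
 \ell=R^{2/(d(1-\beta))},&t=R^2v&\text{(fast case, $d\ge3$)}.
 \end{array}
\]
We may equally take $t$ as the parameter, and then $v=v(t)$ is regularly varying. In all cases,
\begin{equation}\label{scales}
 v=o(t),\qquad t\le R^2v,\qquad (R\log R)^d+\log t=o(v).
\end{equation}

Let $\cE_\xi(\varphi)=\int(h|\nabla\varphi|^2+V_\xi\varphi^2)\,dx$. For an open set $O$, let $\lambda_\xi(O)$ be the infimum of $\cE_\xi(\varphi)$ over the normalized $\varphi\in H_0^1(O)$ which vanish q.e.\ on every $q+\xi_q+K$. The two deterministic statements are as follows.

\begin{prop}\label{U}
For every $L\ge1$,
\[
 \varliminf_{R\to\infty}\frac1v\inf_\xi\Big\{t\lambda_\xi(\Lambda_{LR})
 +\sum_{q\in\Z^d\cap\Lambda_{R\log R}}|\xi_q|^\theta\Big\}\ge\chi .
\]
\end{prop}

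\begin{prop}\label{L}
For every $\eta>0$ there is $\delta>0$ with the following property. For all large $R$, there exist an open set $O\subset\Lambda_{R/\delta}$, a bounded Borel function $V^*\ge0$ on $O$, a set $D\subset\Z^d\cap\Lambda_{R/\delta}$ and points $(z_q)_{q\in D}$ such that:
\begin{enumerate}
\item[(a)] $\dist(q,O)\ge\delta R$ for $q\in\Z^d\setminus D$.
\item[(b)] If points $(x_q)_{q\in\Z^d}$ satisfy
\begin{equation}\label{event}
 |x_q-z_q|<\delta\quad(q\in D),\qquad|x_q-q|\le\tfrac12\dist(q,O)\quad(q\notin D),
\end{equation}
then no $x_q+K$ meets $O$, and $\sum_qu(\,\cdot-x_q)\le V^*$ on $O$.
\item[(c)] The principal Dirichlet eigenvalue $\lambda^*$ of $-h\Delta+V^*$ in $O$ satisfies
\[
 t\lambda^*+\sum_{q\in D}|z_q-q|^\theta\le(\chi+\eta)v .
\]
\end{enumerate}
\end{prop}

In the rest of this section we assume these propositions and show that
\begin{equation}\label{laplace}
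 \log\NT(t)\sim-\chi v(t)\quad(t\to\infty),\qquad\text{where }\NT(t)=\int_0^\infty e^{-t\lambda}dN(\lambda).
\end{equation}
We use the standard formula $\NT(t)=\int_{\Lambda_1}\E[e^{-tH_\xi}(x,x)]\,dx$ (see \cite[Chapter VI]{CL90} and \cite[Section 6]{FU10}).

\subsection{Upper estimate}
Let $(X_s,P_x)$ be the Brownian motion with generator $h\Delta$, and let
\[
 S_\xi(t,x)=E_x\Big[e^{-\int_0^tV_\xi(X_s)ds}:
 X_s\notin\bigcup_q(q+\xi_q+K)\text{ for all }s\le t\Big].
\]
Since $e^{-tH_\xi}(x,x)\le(4\pi h)^{-d/2}S_\xi(t-1,x)$, the upper half of \eqref{laplace} follows from the next lemma with $p=1$.

\begin{lem}\label{upper}
For every $p>0$,
\[
 \varlimsup_{t\to\infty}\frac1{v(pt)}\log\sup_x\E[S_\xi(t,x)^p]\le-\chi .
\]
\end{lem}

\begin{proof}
Let $m$ be the infimum in Proposition \ref{U}, and let $0<\eta<1$. Then
\[
 t\lambda_\xi(\Lambda_{LR})\ge(1-\eta)\Big(m-\sum_{q\in\Z^d\cap\Lambda_{R\log R}}|\xi_q|^\theta\Big),
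\]
and $\E[\exp((1-\eta)|\xi_0|^\theta)]<\infty$. By independence and \eqref{scales}, and since $\eta$ is arbitrary,
\begin{equation}\label{smallbox}
 \log\E\big[e^{-t\lambda_\xi(\Lambda_{LR})}\big]\le-(\chi-o(1))v .
\end{equation}

Take $\zeta\in C_0^\infty(\Lambda_2)$ with $\sum_{k\in\Z^d}\zeta(\,\cdot-k)^2=1$. Put $b=\lfloor LR/2\rfloor$ and $\zeta_k=\zeta(\,\cdot/b-k)$. Then $\sum_k\cE_\xi(\zeta_k\varphi)\le\cE_\xi(\varphi)+Cb^{-2}\|\varphi\|_2^2$. Hence, for fixed $M$,
\[
 \lambda_\xi(\Lambda_{Mt})\ge\min_k\lambda_\xi(bk+\Lambda_{LR})-C(LR)^{-2},
\]
where $k$ takes $O(t^d)$ values and $C$ is independent of $L$. We use the $\Z^d$-stationarity, \eqref{smallbox} and \eqref{scales}, and then let $L\to\infty$. This gives
\begin{equation}\label{bigbox}
 \log\E\big[e^{-t\lambda_\xi(\Lambda_{Mt})}\big]\le-(\chi-o(1))v(t).
\end{equation}

By stationarity it suffices to consider $x\in\overline{\Lambda}_1$. The motion leaves $\Lambda_t$ before time $t$ with probability at most $Ce^{-ct}$. For the other paths we use the $L^2\to L^\infty$ bound of the free semigroup at time $1$, and the spectral theorem. Thus
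\[
 S_\xi(t,x)\le Ct^{d/2}e^{-(t-1)\lambda_\xi(\Lambda_t)}+Ce^{-ct}.
\]
Raise this to the power $p$ and apply \eqref{bigbox} at time $p(t-1)$.
\end{proof}

\subsection{Lower estimate}
Take the objects given by Proposition \ref{L}. For $w\in\overline{\Lambda}_1$, let $\Omega_w$ be the event that the points $x_q=q+w+\xi_q$ satisfy \eqref{event}. The condition for a site $q\in D$ has probability at least $c\exp(-(1+\eta)|z_q-q|^\theta)$, where $c>0$ is independent of $R$, $q$ and $w$. By (a) and $O\subset\Lambda_{R/\delta}$, we have $\dist(q,O)\ge c(R+|q|)$ for $q\notin D$. So the conditions for $q\notin D$ hold simultaneously with probability tending to $1$. Since $\#D=O(R^d)$, (c) gives
\begin{equation}\label{lower}
 \inf_w\P(\Omega_w)\,e^{-t\lambda^*}\ge\exp\big(-(1+\eta)(\chi+\eta)v-o(v)\big).
\end{equation}
Let $n=\lceil R/\delta\rceil$. On $\Omega_0$ we have $\lambda_\xi(\Lambda_n)\le\lambda^*$ by (b). Therefore
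\[
 \NT(t)=n^{-d}\int_{\Lambda_n}\E[e^{-tH_\xi}(x,x)]\,dx
 \ge n^{-d}\,\E\big[e^{-t\lambda_\xi(\Lambda_n)}\big]\ge n^{-d}\,\P(\Omega_0)e^{-t\lambda^*}.
\]
As $\eta$ is arbitrary, \eqref{laplace} follows.

\subsection{Tauberian argument}
We use de Bruijn's theorem \cite[Theorem 4.12.9]{BGT} in the following form. Let $f$ be regularly varying at $0$ with index $-\kappa<0$, and suppose that $\log\NT(f(\lambda)/\lambda)\sim-\chi f(\lambda)$ as $\lambda\downarrow0$. Then
\begin{equation}\label{tauber}
 \log N(\lambda)\sim-\frac{\kappa^\kappa\chi^{\kappa+1}}{(\kappa+1)^{\kappa+1}}f(\lambda).
\end{equation}
We take $\lambda=v/t$ and $f(\lambda)=v$. In the fast case with $d=2$, this means $f(\lambda)=\lambda^{-\kappa}(\frac12\log\frac1\lambda)^{-\gamma}$. In the other cases, $f(\lambda)=\lambda^{-\kappa}$. Thus Theorem \ref{slow} follows from the two propositions. For Theorems \ref{fast} and \ref{cpt}, we shall also need to evaluate \eqref{chi-fast}.

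\section{Proof of Theorem \ref{slow}}\label{sec-slow}

Put $h_*=h$ if $\alpha=d+2$, and $h_*=0$ if $\alpha<d+2$. We write $B(x,r)$ for an open ball, and $B(r)=B(0,r)$. Moving the infimum inside the $\nu$-integral and using Fubini's theorem, we obtain
\begin{equation}\label{jensen}
 \Phi(\nu)\ge\iint\inf_z\big(C_0|x-z|^{-\alpha}+|z-q|^\theta\big)\,dq\,\nu(dx)=\Phi(\delta_0)>0 .
\end{equation}
If $\psi\in\cS$ is supported in $B(s)$, then the integrand of $\Phi(\psi)$ is at most
\[
 \inf_z\big(C_0(|z|-s)_+^{-\alpha}+|z-q|^\theta\big).
\]
This function of $q$ is integrable, and it decreases to the integrand of $\Phi(\delta_0)$ as $s\downarrow0$. Hence $\inf_\cS\Phi=\Phi(\delta_0)<\infty$, and both lines of \eqref{chi-slow} read
\begin{equation}\label{chi-both}
 \chi=\inf_{\psi\in\cS}\{h_*\|\nabla\psi\|_2^2+\Phi(\psi)\}\in(0,\infty).
\end{equation}
For $\psi\in\cS$, the integral of $\psi^2$ over any hyperplane $\{x_1=\mathrm{const}\}$ is at most $\int|\psi\,\partial_1\psi|\,dx$. Consequently
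\begin{equation}\label{slab}
 \sup_y\int_{B(y,r)}\psi^2dx\le2r\|\nabla\psi\|_2 .
\end{equation}

\subsection{Upper estimate}\label{slow-upper}
We prove Proposition \ref{U} in the slow case. Consider a sequence $R\to\infty$, configurations $\xi=\xi^R$ and normalized trial functions $\varphi=\varphi_R$ for $\lambda_\xi(\Lambda_{LR})$ such that
\begin{equation}\label{sequence}
 \frac1v\Big(t\cE_\xi(\varphi)+\sum_{q\in\Z^d\cap\Lambda_{R\log R}}|\xi_q|^\theta\Big)\longrightarrow\chi'<\infty .
\end{equation}
We must show that $\chi'\ge\chi$. Put $\psi_R=R^{d/2}\varphi(R\,\cdot)$ and $\nu_R=\psi_R^2dx$. Along a subsequence, $\nu_R$ converges weakly to a probability measure $\nu$ on $\overline{\Lambda}_L$. Define
\[
 U_R(z)=\int R^\alpha u(R(x-z))\,\nu_R(dx),\qquad F_R(q)=\inf_z\big(U_R(z)+|z-q|^\theta\big).
\]
By scaling, the left side of \eqref{sequence} is at least
\begin{equation}\label{scaled}
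 R^{\alpha-d-2}h\|\nabla\psi_R\|_2^2+R^{-d}\sum_{q\in\Z^d\cap\Lambda_{R\log R}}F_R(q/R).
\end{equation}

We claim that $\varliminf U_R(z_R)\ge U_\nu(z)$ whenever $z_R\to z$. Given $\eta\in(0,1)$, choose $r$ so that $u(x)\ge(1-\eta)C_0|x|^{-\alpha}$ for $|x|\ge r$. For every $M>0$,
\[
 U_R(z_R)\ge(1-\eta)C_0\Big(\int(|x-z_R|^{-\alpha}\wedge M)\,\nu_R(dx)-M\int_{B(Rz_R,r)}\varphi^2dx\Big).
\]
The last integral tends to $0$ by \eqref{slab}, because $\|\nabla\varphi\|_2^2=O(v/t)\to0$. This is the step that makes a positivity assumption on $u$ unnecessary. The claim follows on letting $R\to\infty$, then $M\to\infty$ and $\eta\to0$.

If $q_R\to q$ and $F_R(q_R)$ is bounded, then almost minimizing points $z_R$ are bounded. So the claim gives
\[
 \varliminf F_R(q_R)\ge\inf_z\big(U_\nu(z)+|z-q|^\theta\big)\qquad\text{whenever }q_R\to q .
\]
Regard the second term of \eqref{scaled} as the integral of a step function. By Fatou's lemma, its lower limit is at least $\Phi(\nu)$. If $\alpha<d+2$, we conclude by \eqref{jensen}. If $\alpha=d+2$, then $\psi_R$ is bounded in $H_0^1(\Lambda_L)$. A subsequence converges weakly in $H^1$ and strongly in $L^2$ to some $\psi\in\cS$, and $\nu=\psi^2dx$. Hence $\chi'\ge h\|\nabla\psi\|_2^2+\Phi(\psi)\ge\chi$. \qed

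\subsection{Lower estimate}
We first show that finitely many destinations, all outside the support of the trial function, are enough.

\begin{lem}\label{finite}
For every $\eta>0$, there exist $L\ge1/\eta$, a function $\psi\in\cS$ with $\supp\psi\subset\Lambda_{L/2}$, and points $y_1,\dots,y_n\notin\supp\psi$ such that
\[
 h_*\|\nabla\psi\|_2^2+\int_{\Lambda_L}\min_i\big(U_\psi(y_i)+|y_i-q|^\theta\big)\,dq<\chi+\eta .
\]
\end{lem}

\begin{proof}
Replacing $\psi$ by $\zeta\psi/\|\zeta\psi\|_2$ with $0\le\zeta\le1$ multiplies $U_\psi$ by at most $\|\zeta\psi\|_2^{-2}$. So, cutting off at infinity, we find a compactly supported $\psi\in\cS$ for which the functional in \eqref{chi-both} is less than $\chi+\eta$. Fix $L\ge1/\eta$ with $\supp\psi\subset\Lambda_{L/2}$.

The integrand of $\Phi(\psi)$ is the infimum of the continuous functions $q\mapsto U_\psi(y)+|y-q|^\theta$ with $U_\psi(y)<\infty$. By the Lindel\"of property, it is the infimum of countably many of them. Dominated convergence then gives the stated inequality for finitely many points $y_i$ with $U_\psi(y_i)<\infty$.

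It remains to remove these points from the support. Take a smooth $\zeta$ with $0\le\zeta\le1$, $\zeta=0$ on $B(1)$ and $\zeta=1$ outside $B(2)$. Then $\psi\prod_i\zeta((\,\cdot-y_i)/s)\to\psi$ in $L^2$ as $s\downarrow0$. If $h_*>0$, the convergence holds in $H^1$, since $\alpha>2$ and
\[
 s^{-2}\int_{B(y_i,2s)}\psi^2dx\le Cs^{\alpha-2}U_\psi(y_i)\to0 .
\]
After normalization, this function has the required properties for small $s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{L} in the slow case]
Take $L$, $\psi$ and $y_i$ from Lemma \ref{finite}. Choose an open set $O_1$ with $\supp\psi\subset O_1\subset\Lambda_{L/2}$ whose closure contains no $y_i$. Put $O=RO_1$ and $D=\Z^d\cap\Lambda_{LR}$. For $q\in D$, let $z_q=Ry_i$, where $i$ minimizes $U_\psi(y_i)+|y_i-q/R|^\theta$.

For $q\notin D$ we have $\dist(q,O)\ge|q|_\infty/2$, and all $z_q$ are at distance at least $cR$ from $O$. Hence, for small $\delta$ and large $R$, (a) and (b) hold with
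\[
 V^*(x)=(1+\eta)C_0\sum_{q\in D}|x-z_q|^{-\alpha}+C(LR)^{d-\alpha},
\]
where $C$ depends only on $d$, $\alpha$ and $C_0$. With the trial function $R^{-d/2}\psi(\,\cdot/R)$, the left side of (c) divided by $v$ is at most
\[
 R^{\alpha-d-2}h\|\nabla\psi\|_2^2
 +\frac{1+\eta}{R^d}\sum_{q\in D}\min_i\big(U_\psi(y_i)+|y_i-q/R|^\theta\big)+CL^{d-\alpha}.
\]
The limit of this expression is at most $(1+\eta)(\chi+\eta)+C\eta^{\alpha-d}$. Since $\eta$ is arbitrary, (c) follows.
\end{proof}

\section{Proof of Theorem \ref{fast} and the compact case}\label{sec-fast}

The two theorems are proved together. In the setting of Theorem \ref{cpt}, which we call the compact case, we put $F=K\cup\supp u$ and read $C_0$ as $0$. We write $\langle f\rangle_A$ for the mean of $f$ over $A$, and $\e=\ell/R$. Note that $\e\to0$ and $\ell\to\infty$.

\subsection{A single cluster}
The scale $\ell$ is chosen so that $m\ell^d$ coinciding points have a capacity close to $am^\beta\ell^dR^{-2}$.

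\begin{lem}\label{cluster}
Let $0<m_0<m_1$. The following statements hold uniformly in $n=m\ell^d$ with $m\in[m_0,m_1]$.

{\upshape(i)} Let $\rho$ be a fixed positive multiple of $\ell$. If $f\in H^1(B(\rho))$ vanishes q.e.\ on $K$, then
\[
 \int_{B(\rho)}(h|\nabla f|^2+nuf^2)\,dx\ge(a-o(1))\,m^\beta\ell^dR^{-2}\langle f^2\rangle_{B(\rho)},
\]
where $o(1)$ does not depend on $f$.

{\upshape(ii)} Let $\rho=\ell/\log\ell$ and $\eta>0$. There is $\delta>0$ such that, for all large $R$, one can find a Lipschitz function $f:\R^d\to[0,1]$ with the following properties. It equals $1$ outside $B(\rho)$ and vanishes near $0$. If $f(x)>0$ and $|y|<\delta$, then $x\notin y+K$ and $u(x-y)\le(1+\eta)C_0|x|^{-\alpha}$. Finally,
\[
 \int_{B(\rho)}(h|\nabla f|^2+nC_0|x|^{-\alpha}f^2)\,dx\le(1+\eta)\,am^\beta\ell^dR^{-2}.
\]
\end{lem}

\begin{proof}
Put $r=n^{1/(\alpha-2)}$ under \eqref{decay}. In the compact case, put $r=1$ if $d\ge3$, and fix $r$ with $F\subset B(r-1)$ if $d=2$. In both (i) and (ii) we have $\rho/r\to\infty$, because $\alpha-2>d$.

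\emph{The case $d\ge3$.} Here $m^\beta\ell^dR^{-2}=n^\beta=r^{d-2}$. Let $\dot H^1$ be the space of functions in $L^{2d/(d-2)}(\R^d)$ with gradient in $L^2$. Suppose that (i) fails. Rescaling by $r$ and taking absolute values, we get a sequence $f_R\ge0$ with $\langle f_R^2\rangle_{B(\rho/r)}=1$ and
\begin{equation}\label{contra}
 \lim_{R\to\infty}\int_{B(\rho/r)}\big(h|\nabla f_R|^2+nr^2u(rx)f_R^2\big)\,dx<a .
\end{equation}
Let $\bar f_R$ be the mean of $f_R$ over this ball. By the Poincar\'e inequality, $1-\bar f_R^2\le C(\rho/r)^{2-d}$, so $\bar f_R\to1$. By the Sobolev--Poincar\'e inequality, $f_R-\bar f_R$ is bounded in $L^{2d/(d-2)}(B(\rho/r))$. Hence a subsequence of $f_R$ converges weakly in $H^1_{\rm loc}$ and a.e.\ to some $f$ with $1-f\in\dot H^1$.

Under \eqref{decay}, $nr^2u(rx)\to C_0|x|^{-\alpha}$ for $x\ne0$. By Fatou's lemma and Lemma \ref{bessel} below, the limit in \eqref{contra} is then at least $a$. In the compact case, $f=0$ q.e.\ on $K$, and $\int uf^2dx=0$ because $n\to\infty$. By \eqref{reg}, $f=0$ q.e.\ on $F$, so $h\|\nabla f\|_2^2\ge h\capa(F)=a$. In either case \eqref{contra} is contradicted.

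For (ii) under \eqref{decay}, take the minimizer $f_0$ of Lemma \ref{bessel} and put
\[
 f(x)=1\wedge\frac{(f_0(x/r)-s)_+}{1-2s}
\]
with a small fixed $s>0$. The energy of $f$ is at most $(1-2s)^{-2}ar^{d-2}$. Moreover $f=0$ on $B(cr)$ and $f=1$ outside $B(Cr)$. Since $r\to\infty$, the other properties follow. In the compact case, the definition of capacity provides a fixed Lipschitz $f$ with values in $[0,1]$ which vanishes near $F$, equals $1$ outside a bounded set, and satisfies $\|\nabla f\|_2^2\le(1+\eta)\capa(F)$.

\emph{The case $d=2$.} Here $2\pi h/\log(\rho/r)\sim a/\log R=a\ell^2R^{-2}$. There is a constant $c>0$ such that every $f$ in (i) satisfies
\begin{equation}\label{inner}
 \int_{B(r)}(h|\nabla f|^2+nuf^2)\,dx\ge c\big(\langle f^2\rangle_{B(r)}+\langle f^2\rangle_{\partial B(r)}\big).
\end{equation}
Indeed, under \eqref{decay} we have $nu\ge C_0r^{-2}/2$ on $B(r)\setminus B(r/2)$. We then rescale to the unit disk and use the Poincar\'e and trace inequalities. In the compact case, \eqref{inner} follows from the Rellich and trace theorems, since no nonzero constant $f$ has $\int uf^2dx=0$ and vanishes q.e.\ on $K$.

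In polar coordinates, the Schwarz inequality gives, for $r\le s\le\rho$,
\[
 f(s,\omega)^2\le\Big(\frac1c+\frac{\log(\rho/r)}{2\pi h}\Big)
 \Big(cf(r,\omega)^2+2\pi h\int_r^\rho|\partial_\tau f(\tau,\omega)|^2\tau\,d\tau\Big).
\]
We average over $\omega$ and use \eqref{inner}, which also controls the mean over $B(r)$. This yields
\[
 \langle f^2\rangle_{B(\rho)}\le\Big(\frac1c+\frac{\log(\rho/r)}{2\pi h}\Big)\int_{B(\rho)}(h|\nabla f|^2+nuf^2)\,dx,
\]
which proves (i). For (ii), take $f(x)=1\wedge\big(\log(|x|/r)/\log(\rho/r)\big)_+$. The gradient term equals $2\pi h/\log(\rho/r)$, and the potential term is $O((\log R)^{-2})$.
\end{proof}

\subsection{Upper estimate}
We prove Proposition \ref{U} in the fast case. Take a sequence as in \eqref{sequence}, and put $\psi_R=R^{d/2}\varphi(R\,\cdot)$. Since $t/v=R^2$, the functions $\psi_R$ are bounded in $H_0^1(\Lambda_L)$. Passing to a subsequence, we assume that $\psi_R\to\psi\in\cS$ weakly in $H^1$ and strongly in $L^2$. With $I=\Z^d\cap\Lambda_{(L+1)R}$, we also assume that the limits
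\[
 e_1=\lim R^2\cE_\xi(\varphi),\qquad e_2=\lim R^{-d}\sum_{q\in I}(|\xi_q|/\ell)^\theta
\]
exist. Then $e_1+e_2\le\chi'$, and we shall show that $e_1+e_2\ge\chi$. Below, $C$ is independent of $R$ and of the parameters $\delta$, $k$ and $\eta$. We pass to further subsequences when necessary.

\smallskip
\emph{Step 1: grouping the points.} Put $y_q=(q+\xi_q)/R$ and fix $0<\delta<1/4$. Tile $\R^d$ by cubes $T$ of side $\delta\e$. The \emph{core} of $T$ is the set of its points at distance at least $\delta^2\e$ from $\partial T$. The cores miss a fraction at most $2d\delta$ of the space. Averaging over the translates of the tiling, we find one for which $y_q$ lies outside the cores for at most $2d\delta\,\#I$ sites $q\in I$.

Let $I_T$ be the set of $q\in I$ such that $|\xi_q|\le\ell/\delta$ and $y_q$ lies in the core of $T$. Write $n_T=\#I_T=m_T\ell^d$. For large $R$ we have $m_T\le(3/\delta)^d$. Call $T$ \emph{heavy} if $m_T\ge\delta^{d+1}$.

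By Chebyshev's inequality, at most $C\delta^\theta R^d$ sites of $I$ have $|\xi_q|>\ell/\delta$. At most $C(\delta\e)^{-d}$ tiles have $n_T>0$, so the tiles which are not heavy account for at most $C\delta R^d$ sites. From now on, $T$ runs over the heavy tiles only. Put
\[
 A_T=\bigcup_{q\in I_T}R^{-1}\big(q+[-\tfrac12,\tfrac12)^d\big),\qquad A_0=\Lambda_L\setminus\bigcup_TA_T .
\]
The sets $A_T$ are disjoint, and we have shown that
\begin{equation}\label{volumes}
 |A_T|=m_T\e^d,\qquad|A_0|\le C(\delta+\delta^\theta).
\end{equation}

\smallskip
\emph{Step 2: the energy.} For $q\in I_T$, the ball $B_q=B(y_q,\delta^2\e)$ lies in $T$. Define
\[
 \omega_R=\sum_T\frac1{n_T}\sum_{q\in I_T}1_{B_q},\qquad
 W_R=\sum_T\frac{m_T^\beta\e^d}{n_T}\sum_{q\in I_T}\frac{1_{B_q}}{|B_q|}.
\]
Then $0\le\omega_R\le1$, and the mean of $\omega_R$ over each tile is at most $|B(1)|\delta^d$. For fixed $\delta$, the functions $W_R$ are uniformly bounded, and
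\begin{equation}\label{mass}
 \int_TW_R\,dx=\e^{d(1-\beta)}|A_T|^\beta .
\end{equation}
For each $q\in I_T$, apply Lemma \ref{cluster} (i) to $\varphi$ in the ball $RB_q$, with $n=n_T$. Divide by $n_T$, and sum over $q$ and $T$. Each $u(\,\cdot-q-\xi_q)$ then occurs with coefficient $1$, and the gradient occurs with the weight $\omega_R$. After scaling, we obtain
\begin{equation}\label{dyson}
 R^2\cE_\xi(\varphi)\ge h\int(1-\omega_R)|\nabla\psi_R|^2dx+(a-o(1))\int W_R\psi_R^2\,dx .
\end{equation}
Since $|\nabla\psi_R|^2\ge2\nabla\psi_R\cdot\nabla\psi-|\nabla\psi|^2$, the first integral is at least
\[
 2\int\nabla\psi_R\cdot\nabla\psi\,dx-\|\nabla\psi\|_2^2
 -2\|\nabla\psi_R\|_2\Big(\int\omega_R|\nabla\psi|^2dx\Big)^{1/2}.
\]
The tiles shrink as $R\to\infty$, so every weak-$*$ limit of $\omega_R$ in $L^\infty$ is at most $|B(1)|\delta^d$. We may assume that $W_R$ has a weak-$*$ limit $W$. As $\psi_R^2\to\psi^2$ in $L^1$, it follows from \eqref{dyson} that
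\begin{equation}\label{energy}
 e_1\ge h\|\nabla\psi\|_2^2+a\int W\psi^2dx-C\delta^{d/2}.
\end{equation}

\smallskip
\emph{Step 3: the cost of the displacements.} Let $x_T$ be the center of $T$, and put
\[
 c_R(x)=\e^{-\theta}\sum_T1_{A_T}(x)|x-x_T|^\theta,\qquad b_R=1_{A_0}.
\]
On the part of $A_T$ belonging to the site $q$, we have $c_R\le(|\xi_q|/\ell+\sqrt d\,\delta)^\theta$ for large $R$. In particular the $c_R$ are uniformly bounded for fixed $\delta$. Let $c$ and $b$ be weak-$*$ limits of $c_R$ and $b_R$. For every $\eta>0$,
\begin{equation}\label{cost}
 \int_{\Lambda_L}c\,dx\le(1+\eta)e_2+C_\eta\delta^\theta,\qquad
 \int_{\Lambda_L}b\,dx\le C(\delta+\delta^\theta).
\end{equation}

We claim that, for every $k>0$,
\begin{equation}\label{pointwise}
 \big(W+k^{-d(1-\beta)}\big)^\gamma\big(c+(\sqrt d\,k)^\theta b\big)\ge Q\qquad\text{a.e.\ in }\Lambda_L .
\end{equation}
Let $P\subset\Lambda_L$ be a cube. Since $d(1-\beta)\gamma=\theta$, rescaling \eqref{Q} shows that every finite Jordan partition $\{A_i\}$ of $P$ and all points $\zeta_i$ satisfy
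\begin{equation}\label{Qscaled}
 \Big(\frac{\e^{d(1-\beta)}}{|P|}\sum_i|A_i|^\beta\Big)^\gamma\,
 \frac{\e^{-\theta}}{|P|}\sum_i\int_{A_i}|x-\zeta_i|^\theta dx\ge Q .
\end{equation}
Divide $P$ into congruent cubes $P'$ of side $k\e(1+o(1))$. We apply \eqref{Qscaled} to the sets $A_T\cap P$, with the points $x_T$, together with the sets $A_0\cap P'$, with the centers of the $P'$. Null sets are ignored.

If $A_T$ meets $P$, then $T$ lies within distance $C\e/\delta$ of $P$. By \eqref{mass} and the boundedness of $W_R$, the sets $A_T\cap P$ contribute at most $\langle W_R\rangle_P+o(1)$ to the quantity in parentheses. The sets $A_0\cap P'$ contribute at most $k^{-d(1-\beta)}+o(1)$, as we see by bounding $|A_0\cap P'|$ by $|P'|$. The second factor in \eqref{Qscaled} is at most $\langle c_R\rangle_P+(\sqrt d\,k)^\theta\langle b_R\rangle_P$. Letting $R\to\infty$, we get \eqref{pointwise} with $W$, $c$ and $b$ replaced by their means over $P$. The Lebesgue differentiation theorem now gives the claim.

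\smallskip
\emph{Step 4: conclusion.} By \eqref{pointwise} and the definition of $g$,
\[
 a\psi^2\big(W+k^{-d(1-\beta)}\big)+c+(\sqrt d\,k)^\theta b\ge g(a\psi^2)\qquad\text{a.e.\ in }\Lambda_L .
\]
We integrate this and use \eqref{energy} and \eqref{cost}. The result is
\begin{align*}
 e_1+(1+\eta)e_2\ge{}&h\|\nabla\psi\|_2^2+\int g(a\psi^2)\,dx\\
 &-C\delta^{d/2}-C_\eta\delta^\theta-Ck^\theta(\delta+\delta^\theta)-ak^{-d(1-\beta)}.
\end{align*}
Let $\delta\to0$, then $k\to\infty$, and finally $\eta\to0$. We obtain $e_1+e_2\ge\chi$. \qed

\subsection{Lower estimate}
We prove Proposition \ref{L} in the fast case. Let $\eta>0$. By truncation and mollification, the infimum in \eqref{chi-fast} may be taken over $\psi\in C_0^\infty(\R^d)\cap\cS$. We approximate the integral there by an upper Riemann sum. In this way we find such a $\psi$, a number $L$ with $\supp\psi\subset\Lambda_{L-1}$, a partition of $\Lambda_L$ into finitely many cubes $P$, and numbers $w_P>0$, such that
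\begin{equation}\label{riemann}
 h\|\nabla\psi\|_2^2+\sum_P|P|\Big(aw_P\sup_P\psi^2+Qw_P^{-\gamma}\Big)\le\chi+\eta .
\end{equation}
Take $(A_i,\zeta_i)$ for which the expression in \eqref{Q} is less than $(1+\eta)Q$. After projecting the $\zeta_i$ onto the closed unit cube and moving them slightly, we may assume that they are distinct interior points. Define $s_P>0$ by $s_P^{-d(1-\beta)}\sum_i|A_i|^\beta=w_P$.

Divide each $RP$ into congruent cubes of side $s_P\ell(1+o(1))$, and place a scaled copy of $(A_i,\zeta_i)_i$ in each of them. This partitions $\Lambda_{LR}$ into cells with marked points $Z_j$. Let $D=\Z^d\cap\Lambda_{LR}$, and let $z_q$ be the marked point of the cell containing $q$. Write $n_j=m_j\ell^d$ for the number of lattice points in the $j$-th cell. The $A_i$ are Jordan measurable and $\ell\to\infty$. Hence the $m_j$ stay in a compact subset of $(0,\infty)$, and
\begin{equation}\label{counts}
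 \begin{split}
 \e^d\sum_{j:Z_j\in RP}m_j^\beta&\longrightarrow|P|w_P,\\
 \frac1v\sum_{q\in D\cap RP}|z_q-q|^\theta&\longrightarrow|P|s_P^\theta\sum_i\int_{A_i}|x-\zeta_i|^\theta dx
 \le(1+\eta)|P|Qw_P^{-\gamma}.
 \end{split}
\end{equation}

Let $\rho=\ell/\log\ell$. For large $R$, the balls $B(Z_j,\rho)$ are disjoint and each of them lies in one of the cubes $RP$. Their total volume is $o(R^d)$. Let $f_j$ be the function given by Lemma \ref{cluster} (ii) for $n=n_j$. Put
\[
 f=\prod_jf_j(\,\cdot-Z_j),\qquad\Psi=R^{-d/2}\psi(\,\cdot/R),\qquad O=\{\Psi f\ne0\}.
\]
Then $\Psi f\in H_0^1(O)$ and $\|\Psi f\|_2\to1$. Since $\dist(q,O)\ge R/2$ for $q\notin D$, (a) and (b) hold for small $\delta$ with
\[
 V^*(x)=(1+\eta)C_0\sum_jn_j|x-Z_j|^{-\alpha}+CC_0R^{d-\alpha}.
\]

To estimate $\lambda^*$, we start from the identity
\[
 \int|\nabla(\Psi f)|^2dx=\int\Psi^2|\nabla f|^2dx-\int f^2\Psi\Delta\Psi\,dx .
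\]
Multiplied by $R^2$, the term $-\int f^2\Psi\Delta\Psi\,dx$ converges to $\|\nabla\psi\|_2^2$. Next consider the last term of $V^*$, and the part of each $|x-Z_j|^{-\alpha}$ outside $B(Z_j,\rho)$. Since $\sum_jn_j=O(R^d)$, their total contribution to $\int V^*\Psi^2f^2dx$ is $O(C_0\rho^{d-\alpha})$. This is $o(R^{-2})$, because $\alpha>d+2$. The remaining terms are integrals over the balls $B(Z_j,\rho)$, to which Lemma \ref{cluster} (ii) applies. With \eqref{counts}, we obtain
\[
 \varlimsup_{R\to\infty}R^2\lambda^*\le h\|\nabla\psi\|_2^2+(1+\eta)^2\sum_P|P|\,aw_P\sup_P\psi^2 .
\]
By \eqref{riemann} and \eqref{counts}, the left side of (c) is therefore at most
\[
 \big((1+\eta)^2(\chi+\eta)+o(1)\big)v .
\]
As $\eta$ is arbitrary, the proposition is proved. \qed

\subsection{Evaluation of the constants}\label{constants}
For $\psi\in\cS$, put $A=h\|\nabla\psi\|_2^2$ and $B=\int g(a\psi^2)\,dx$. Replacing $\psi$ by $s^{d/2}\psi(s\,\cdot)$ turns $A+B$ into $s^2A+s^{-d/(1+\gamma)}B$. The minimum $M$ of this expression over $s>0$ satisfies
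\[
 M^{\kappa+1}=\frac{(\kappa+1)^{\kappa+1}}{(d/2)^{d/2}(1+\gamma)^{1+\gamma}}A^{d/2}B^{1+\gamma}.
\]
Inserting the explicit form of $g$ and minimizing over $\psi$, we find
\begin{equation}\label{value}
 \frac{\kappa^\kappa\chi^{\kappa+1}}{(\kappa+1)^{\kappa+1}}=J_{d,\gamma}\,Q\,h^{d/2}a^\gamma .
\end{equation}
The right side is finite, and it is positive by Lemma \ref{Qbounds}. Now \eqref{tauber} gives \eqref{fast-3} and its compact analogue.

For $d=2$ we use Fejes T\'oth's theorem on sums of moments (see \cite{Gru}). It implies that any $n$ points $\zeta_i$ in the plane satisfy
\[
 \int_{\Lambda_1}\min_i|x-\zeta_i|^\theta dx\ge n^{-\theta/2}\int_{\mathcal H}|x|^\theta dx .
\]
Together with the upper bound in Lemma \ref{Qbounds} for the triangular lattice, this gives $Q_{2,\theta,0}=\int_{\mathcal H}|x|^\theta dx$. Hence \eqref{tauber} and \eqref{value} yield \eqref{fast-2} and its compact analogue. This completes the proofs of Theorems \ref{fast} and \ref{cpt}.

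Finally, let $d=\theta=2$. Carlen and Loss \cite{CL93} proved that the best constant in $\|\psi\|_2^4\le C\|\nabla\psi\|_2^2\|\psi\|_1^2$ on $\R^2$ is $C=4/(\pi j^2)$. Thus $J_{2,1}=\pi j^2$. Since $\int_{\mathcal H}|x|^2dx=5/(18\sqrt3)$, we arrive at \eqref{gauss}.

\section{Critical case}\label{sec-critical}

Let $\alpha=d+2$, and write $\chi(h)$ for the constant in \eqref{chi-slow}. In \cite[Section 4]{FU10} it is denoted by $K(h,C_0)$, and the upper half of \eqref{laplace} is conjectured. The lower bound proved there involves a constant $K_0(h,C_0)$, defined in the same way but with $z$ restricted to the complement of $\supp\psi$ in $\Phi(\psi)$. That paper also shows that the tail differs from the classical one, given by $\Phi(\delta_0)$, when $d\ne2$ and $h$ is large. The next proposition shows that the two constants agree, and removes both restrictions from the latter result.

\begin{prop}
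Let $d\ge1$ and $\alpha=d+2$.

{\upshape(i)} We have $K_0(h,C_0)=\chi(h)$.

{\upshape(ii)} The function $\chi(h)$ is concave and strictly increasing. It tends to $\Phi(\delta_0)$ as $h\downarrow0$, and to $\infty$ as $h\to\infty$. In particular, $\chi(h)>\Phi(\delta_0)$ for every $h>0$.
\end{prop}

\begin{proof}
(i) Clearly $K_0\ge\chi$. Conversely, take $\psi$ from Lemma \ref{finite}. Use the points $y_i$ for $q\in\Lambda_L$, and $z=q$ for $q\notin\Lambda_L$. Since $\int_{\Lambda_L^c}U_\psi\,dq\le CL^{-2}$, we get $K_0\le\chi+\eta+C\eta^2$.

(ii) As an infimum of nondecreasing affine functions, $\chi$ is concave and nondecreasing, and $\chi(0+)=\inf_\cS\Phi=\Phi(\delta_0)$. It therefore suffices to show that $\chi(h)\to\infty$. Fix $r>0$. Distinguishing the cases $|z-q|\ge r$ and $|z-q|<r$, we have
\[
 \inf_z\big(U_\psi(z)+|z-q|^\theta\big)\ge\min\Big\{r^\theta,\ C_0(2r)^{-\alpha}\int_{B(q,r)}\psi^2dx\Big\}.
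\]
By \eqref{slab}, there is $c_r>0$ such that the second entry is the smaller one for all $q$ whenever $\|\nabla\psi\|_2\le c_r$. In that case, integration over $q$ gives $\Phi(\psi)\ge C_02^{-\alpha}|B(1)|r^{-2}$. Hence
\[
 \chi(h)\ge\min\{hc_r^2,\ C_02^{-\alpha}|B(1)|r^{-2}\}.
\]
Let $h\to\infty$ and then $r\to0$.
\end{proof}

\section{Asymptotics for associated Wiener integrals}\label{sec-FK}

The function $S_\xi(t,x)$ is the survival probability of the Brownian motion among the traps. It also solves the parabolic Anderson problem with initial value $1$. The following theorem supplies the constants which were left undetermined in \cite[Theorem 1]{F09} and \cite[Theorem 6.3]{FU10}, under \eqref{reg} for compactly supported traps in $d\ge3$.

\begin{thm}
In the setting of Theorem \ref{slow}, \ref{fast} or \ref{cpt}, let $\chi$ be given by \eqref{chi-slow} in the slow case and by \eqref{value} in the fast case. Then, for every $x\in\R^d$ and $p>0$,
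\[
 \log\E[S_\xi(t,x)^p]\sim-\chi\,v(pt)\qquad(t\to\infty).
\]
Here $v(t)=t^{\kappa/(\kappa+1)}$, except in the fast case with $d=2$, where
\[
 v(t)\sim t^{(2+\theta)/(4+\theta)}\Big(\frac{4+\theta}{\log t}\Big)^{\theta/(4+\theta)}.
\]
\end{thm}

\begin{proof}
The formulas for $v$ follow from the definition of the scales, and the upper bound is Lemma \ref{upper}. For the lower bound, apply Proposition \ref{L} at time $pt$. Let
\[
 S^*(t,y)=E_y\Big[e^{-\int_0^tV^*(X_s)ds}:X_s\in O\text{ for all }s\le t\Big].
\]
The $L^\infty$ operator norm of a symmetric semigroup is at least its $L^2$ operator norm. So there is a nonrandom $y\in O$ with $S^*(t,y)\ge e^{-t\lambda^*}/2$. Write $y-x=k+w$ with $k\in\Z^d$ and $w\in\overline{\Lambda}_1$. By translating the space and relabeling the sites, we see that $S_\xi(t,x)$ has the law of the survival probability from $y$ among traps placed at the points $q+w+\xi_q$. On $\Omega_w$, the latter is at least $S^*(t,y)$ by (b). Hence
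\[
 \E[S_\xi(t,x)^p]\ge2^{-p}\,\P(\Omega_w)\,e^{-pt\lambda^*},
\]
and \eqref{lower} at time $pt$ completes the proof.
\end{proof}

\begin{rem}
Under \eqref{decay}, the distance from $O$ to the points $z_q$ tends to infinity in both constructions. So $\delta$ in \eqref{event} may be replaced by $\sqrt d$. The proofs then apply unchanged to the $\Z^d$-valued displacements with weights $\exp(-|x|^\theta)$ which are used in \cite{FU11}.
\end{rem}

\section{Appendix}\label{appendix}

The first lemma is the classical computation of the scattering length of an inverse power potential.

\begin{lem}\label{bessel}
Let $d\ge3$, $\alpha>d$ and $\beta=(d-2)/(\alpha-2)$. The minimum of
\[
 \mathcal G(f)=\int_{\R^d}(h|\nabla f|^2+C_0|x|^{-\alpha}f^2)\,dx
\]
over $1-f\in\dot H^1$ is the number $a$ in \eqref{a}. It is attained by a radial function $f_0$ which increases from $0$ at the origin to $1$ at infinity.
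\end{lem}

\begin{proof}
Let $\mathsf K_\beta$ be the modified Bessel function of the second kind, and put
\[
 f_0(x)=\frac2{\Gamma(\beta)}s^\beta\,\mathsf K_\beta(2s),\qquad
 s=\frac{\sqrt{C_0/h}}{\alpha-2}\,|x|^{1-\alpha/2}.
\]
By Bessel's equation, $h\Delta f_0=C_0|x|^{-\alpha}f_0$. The function $f_0$ is radially increasing, and it vanishes to infinite order at the origin. As $|x|\to\infty$,
\[
 f_0(x)=1-\frac{\Gamma(1-\beta)}{\Gamma(1+\beta)}\Big(\frac{C_0}{h(\alpha-2)^2}\Big)^\beta|x|^{2-d}+O(|x|^{2-\alpha}),
\]
and this expansion may be differentiated. Green's formula gives
\[
 \mathcal G(f_0)=\lim_{r\to\infty}h|S^{d-1}|r^{d-1}f_0\,\partial_rf_0=a .
\]
Since $|x|^{-\alpha}f_0\in L^{2d/(d+2)}$, the equation for $f_0$ may be tested against any $\phi\in\dot H^1$. Hence $\mathcal G(f_0+\phi)=\mathcal G(f_0)+\mathcal G(\phi)\ge a$.
\end{proof}

The second lemma gives the standard bounds by a ball and by a lattice (cf.\ \cite{GL,BJM}).

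\begin{lem}\label{Qbounds}
Let $\mathcal V$ be the Voronoi cell at the origin of any lattice of unit covolume. Then
\[
 \frac d{d+\theta}|B(1)|^{-\theta/d}\le Q_{d,\theta,\beta}\le\int_{\mathcal V}|x|^\theta dx .
\]
\end{lem}

\begin{proof}
Comparison with a ball of the same volume gives
\[
 \int_{A_i}|x-\zeta_i|^\theta dx\ge\frac d{d+\theta}|B(1)|^{-\theta/d}|A_i|^{1+\theta/d}.
\]
By H\"older's inequality,
\[
 \Big(\sum_i|A_i|^\beta\Big)^\gamma\sum_i|A_i|^{1+\theta/d}\ge\Big(\sum_i|A_i|\Big)^{1+\gamma}=1 .
\]
This proves the lower bound. For the upper bound, intersect the unit cube with the Voronoi cells of the lattice scaled by $s$, and let $s\downarrow0$.
\end{proof}

For $d=3$ and $\theta=2$, the body-centered cubic lattice gives the upper bound $19/(64\cdot2^{1/3})$. This and the lower bound are the numerical values quoted in the introduction.

\end{document}
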